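\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\ep{\varepsilon}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\TT{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\II{\mathcal{I}}
\def\mn{\medskip\noindent}

\begin{document}

\title{Exponential Persistence of the Latent Voter Model \\ on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the latent voter model, a voter who changes opinion is frozen for an exponential time with rate $\lambda$. We determine how long two opinions coexist on a configuration model with $n$ vertices. For the site version with degrees between 3 and $M$, they coexist for time $e^{\Theta(n)}$ for every fixed $\lambda>0$. When $1\ll\lambda\ll n$ we find the exact exponent: the density stays within $r/2$ of $1/2$ for time $\lambda\exp\{(\kappa r^2+o(1))n/\lambda\}$, where $\kappa$ is given by coalescence probabilities on a Galton--Watson tree. This holds for the site and edge versions, and for every supercritical degree distribution with finite second moment. Previous lower bounds, due to Huo and Durrett, were polynomial in $n$ and required $\lambda\gg\log n$ and bounded degrees.
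\end{abstract}

\section{Introduction}

The subject of this paper is the latent voter model of Lambiotte, Saram\"aki, and Blondel \cite{LSB}. Each vertex $x$ of a graph holds an opinion $s_x=\pm1$ and is either active (states $+$ and $-$) or latent (states $+^*$ and $-^*$). Let $d_x$ be the degree of $x$ and let $k_x$ be the number of its neighbors, active or latent, that disagree with it. The transitions at $x$ are
\begin{center}
\begin{tabular}{cc}
$+\to-^*$ at rate $k_x/w_x$ & \qquad $+^*\to+$ at rate $\lambda$ \\
$-\to+^*$ at rate $k_x/w_x$ & \qquad $-^*\to-$ at rate $\lambda$
\end{tabular}
\end{center}
Here $w_x=d_x$ in the {\it site version} and $w_x=1$ in the {\it edge version}. We write $\xi_t$ for the configuration at time $t$, $U_t$ for the fraction of vertices with opinion $+$, and $\tau$ for the first time at which all opinions agree.

In the mean-field equations of \cite{LSB}, latency pushes the density to $1/2$. After unpublished work of Chatterjee and Durrett \cite{ChD} on random regular graphs, Huo and Durrett \cite{HD} studied the process on configuration models with degrees in $[3,M]$. They took $\log n\ll\lambda\ll n$, so that it is a voter model perturbation in the sense of Cox, Durrett, and Perkins \cite{CDP}, and found that $U_{\lambda t}$ follows the equation $u'=cu(1-u)(1-2u)$. Their persistence theorem asserts that $U_{\lambda t}$ then remains near $1/2$ for $t\le n^k$, for any $k$. They suggested that $n^k$ could be improved to $e^{\gamma n}$, and that a finite second moment for the degrees should suffice. We know of no later improvement. We will settle both questions, and also prove exponential persistence when $\lambda$ is not large.

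\subsection{Random graphs}

Give $n$ vertices i.i.d.\ degrees with law $(p_k)$, conditioned to have an even sum, match the half-edges uniformly, and condition the graph to be simple. We always assume

\mn
(A0) $\sum_k k^2p_k<\infty$ and $\sum_k k(k-2)p_k>0$.

\mn
The first condition keeps the probability of simplicity away from 0 (see Chapter 3 of \cite{RGD}), and the second says that there is a giant component. The process is run on the largest component $G_n$, whose vertex set is $V$. Some results will use one or both of the assumptions made in \cite{HD}:

\mn
(A1) $p_k=0$ for $k>M$.

\mn
(A2) $p_k=0$ for $k\le2$.

\mn
``With high probability'' refers to the choice of the graph and means with probability tending to 1 as $n\to\infty$. The symbols $\PP$ and $\EE$ refer to the dynamics on a fixed graph. Under (A2), $|V|=n$ with high probability.

Our first result says that there is no phase transition in $\lambda$.

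\begin{theorem}\label{alllam}
Assume (A1) and (A2), consider the site version, and let $J\subset(0,\infty)$ be a compact interval. There is a $\delta>0$, and for each $u_0>0$ there are positive constants $T_0,c,C$, so that the following holds with high probability. For all $\lambda\in J$ and all initial states with $u_0\le U_0\le1-u_0$,
$$
\PP\big(\delta\le U_t\le1-\delta\hbox{ for all }t\in[T_0,e^{cn}]\big)\ge1-e^{-cn}
\qquad\hbox{and}\qquad \EE\tau\le e^{Cn}.
$$
\end{theorem}

\noindent
On a regular graph the two versions differ only by a rescaling of time and of $\lambda$, so there the theorem covers both.

\subsection{Long time survival}

For large $\lambda$ we can compute the exponent. Let $\TT$ be the Galton--Watson tree whose root $o$ has degree distribution $(p_k)$ and whose other vertices have the size-biased degree distribution. On $\TT$ run independent random walks that jump from $x$ to each neighbor at rate $1/w_x$. Let $p(x|y)$ be the probability that the walks from $x$ and $y$ never meet, and $p(x|y|z)$ the probability that no two of the walks from $x,y,z$ meet. Averaging over $\TT$, put
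\begin{equation}\label{consts}
\alpha=E\Big[w_o\sum_{y\sim o}p(o|y)\Big],\qquad
\beta=E\Big[\sum_{\{y,z\}}\frac{p(o|y|z)}{w_o}\Big],\qquad
\kappa=\frac{\beta}{2\alpha}\,E\big[w_o;|\TT|=\infty\big],
\end{equation}
where $\{y,z\}$ runs over unordered pairs of distinct neighbors of $o$. We check in Section 3.1 that these constants are positive and finite.

\begin{theorem}\label{sharp}
Consider either version. Let $0<r<1$ and $u_0,\ep>0$. There are positive constants $\Lambda,T_0,c$ so that, with high probability, the following hold for all $\Lambda\le\lambda\le n/\Lambda$.

\mn
(i) For every initial state with $u_0\le U_0\le1-u_0$,
$$
\PP\Big(|2U_{\lambda t}-1|<r\hbox{ for all }T_0\le t\le e^{(\kappa r^2-\ep)n/\lambda}\Big)\ge1-e^{-cn/\lambda}.
$$
(ii) For every initial state, $\EE\inf\{t:|2U_{\lambda t}-1|\ge r\}\le e^{(\kappa r^2+\ep)n/\lambda}$.
\end{theorem}

\noindent
The next result deals with the endpoint $r=1$.

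\begin{theorem}\label{cons}
Assume (A2), and in the edge version assume (A1) as well.

\mn
(i) There are $\lambda_0$ and $C$ so that, with high probability, $\EE\tau\le Cne^{Cn/\lambda}$ for all $\lambda\ge\lambda_0$ and all initial states.

\mn
(ii) If $1\ll\lambda_n\ll n$ and $U_0$ is bounded away from 0 and 1, then
$$
\frac{\lambda_n}{n}\log\frac{\tau}{\lambda_n}\to\kappa\qquad\hbox{in probability.}
$$
\end{theorem}

Thus for the site version on the graphs of \cite{HD}, $\log(\tau/\lambda_n)$ is of order $n/\lambda_n$ whenever $\inf\lambda_n>0$ and $\lambda_n=o(n)$, while $\EE\tau=O(n)$ once $\lambda_n$ is at least of order $n$.

\begin{remark}
By Theorem \ref{sharp}, the density stays in a given neighborhood of $1/2$ for time $e^{\gamma n}$ if $\lambda$ is a large constant, but not if $\lambda_n\to\infty$. Moreover, within the range $1\ll\lambda_n\ll n$, it stays there for every power of $n$ if and only if $\lambda_n=o(n/\log n)$. So the condition $\lambda_n\gg\log n$ in \cite{HD} is not needed, while the condition $\lambda_n\ll n$ in the persistence statement there has to be strengthened.
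\end{remark}

\begin{remark}
Two things are left open for fixed $\lambda$. We do not prove that the quasi-stationary density is exactly $1/2$, only that it is bounded away from 0 and 1 and tends to $1/2$ as $\lambda\to\infty$. And for unbounded degrees, degrees below 3, or the edge version on irregular graphs, we prove exponential persistence only when $\lambda\ge\Lambda$.
\end{remark}

\subsection{Two identities}

Let $L$ be the generator. Let $\ell_x$ be the indicator that $x$ is latent, $j_x$ the number of latent neighbors of $x$, and $A$ the set of sites with opinion $+$. Define
$$
N=\sum_xw_x,\qquad W=\sum_{x\in A}w_x,\qquad m=\frac1N\sum_xw_xs_x=\frac{2W}N-1,\qquad Y=\sum_x\ell_xs_xk_x .
$$
Since $s_xk_x=\sum_{y\sim x}(s_x-s_y)/2$, we have $\sum_xs_xk_x=0$, and hence
\begin{equation}\label{LW}
LW=-\sum_x(1-\ell_x)s_xk_x=Y.
\end{equation}
When an active site $x$ with opinion $s_x$ flips, its own term in $Y$ becomes $-s_x(d_x-k_x)$ and the term of each latent neighbor changes by $s_x$. Therefore
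\begin{equation}\label{LY}
LY=-\lambda Y+Q,\qquad\hbox{where}\quad Q=-\sum_x(1-\ell_x)s_x\frac{k_x}{w_x}(d_x-k_x-j_x).
\end{equation}
So $W+Y/\lambda$ has drift exactly $Q/\lambda$, for every $\lambda$. This takes the place of the branching dual used in \cite{HD}.

To prove Theorem \ref{alllam}, we add two more terms and obtain a function whose drift on a tree is nonnegative in every finite configuration. This makes a rare opinion grow in any branch where it is absent. Passing from empty branches to the whole graph is an idea from work on the contact process; see Pemantle \cite{Pem}, Lalley and Su \cite{LS}, and Mourrat and Valesin \cite{MV}.

The intuition for Theorem \ref{sharp} is that for large $\lambda$ the opinions are locally in voter model equilibrium. Averaging $Q$ gives the cubic reaction term of \cite{HD}, and $m$ should behave like the diffusion
$$
dm=-\frac{n\beta}{N\lambda}\,m(1-m^2)\,dt+\frac1N\sqrt{2n\alpha(1-m^2)}\,dB_t,
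$$
whose potential barrier between 0 and $r$ is $N\beta r^2/(2\alpha\lambda)\sim\kappa r^2n/\lambda$. Diffusion limits of this type were proved by Chen, Choi, and Cox \cite{CCC} for voter models and by Chen \cite{Chen} for evolutionary games. On the torus, see \cite{CD} for ODE limits and \cite{ASD} for polynomial persistence of the $q$-voter model. To reach exponential time scales we use exponential test functions with correctors, a method developed systematically by Feng and Kurtz \cite{FK}. The correctors only involve random walks run for a bounded time, which is why the mixing time of the graph plays no role.

Theorems \ref{alllam}, \ref{sharp}, and \ref{cons} are proved in Sections 2, 3, and 4. We use the graphical representation of \cite{HD}: each site $x$ receives arrows from each neighbor at rate $1/w_x$ and copies along them if it is active, and it receives wake-up dots at rate $\lambda$. We write $\partial X$ for the set of edges leaving $X$, and $c,C$ for positive constants that may change from line to line. We also use the exponential martingale inequality (see e.g.\ \cite{DN}): if a martingale $Z$ has jumps at most $C$ and predictable quadratic variation at most $Cn$ at time $t$, then for each $\ep>0$ there is a $c>0$ with
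\begin{equation}\label{conc}
\PP(|Z_t-Z_0|>\ep n)\le2e^{-cn}.
\end{equation}

\section{Proof of Theorem \ref{alllam}}

In this section $w_x=d_x$, and all constants are uniform over $\lambda\in J$.

\subsection{An inequality on trees}

Consider a graph with degrees at most $M$. A {\it branch} at a vertex $o$ is an infinite tree $B$, not containing $o$, that is joined to the rest of the graph by a single edge $\{o,x_0\}$ and whose vertices all have degree at least 3. Depth, parents, and children are defined relative to $o$. For configurations in which all but finitely many sites of $B$ are in state $-$, let
$$
F=\sum_{x\in B}\Big[\ell_xs_xk_x+\Big(\lambda+\frac23\Big)d_x1_A(x)-\frac{d_x-2}{\lambda}\big(1_A(x)-\ell_xs_x\big)\Big].
$$
The quantity $1_A(x)-\ell_xs_x$ is 1 in states $+$ and $-^*$ and 0 in the other two. It is unchanged by flips, so its drift is $\lambda\ell_xs_x$. The computations in \eqref{LW} and \eqref{LY} apply to sums over $B$, up to bounded errors from the edge $\{o,x_0\}$. Using the second expression in \eqref{LW} for the coefficient $\lambda$ and the first for the coefficient $2/3$, we get
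\begin{equation}\label{LF}
F\le C|A\cap B|\qquad\hbox{and}\qquad LF\ge\sum_{x\in B}D_x-C,
\end{equation}
where
$$
D_x=-(1-\ell_x)s_xk_x\Big(\frac53-\frac{k_x+j_x}{d_x}\Big)-(d_x-2)\ell_xs_x .
$$
Call $x\in A\cap B$ {\it isolated} if it has depth at least 3 and all other sites within distance 2 of it are in state $-$. Let $I$ be the number of isolated sites.

\begin{lemma}\label{tree}
$\sum_{x\in B}D_x\ge2I$.
\end{lemma}

\begin{proof}
For neighbors $x,y$, define $v(x,y)$ from their states by the table
$$
\begin{array}{c|cccc}
x\ \backslash\ y & + & +^* & - & -^* \\ \hline
+ & 2/3 & 1 & 4/3 & 1\\
+^* & 1&1&1&1\\
- & 0&1&0&1\\
-^* & 0&1&0&1
\end{array}
$$
We claim that if $x\in B$ has parent $z$, then
\begin{equation}\label{local}
D_x+\sum_{y\sim x,\,y\ne z}v(x,y)\ge v(z,x).
\end{equation}
Equivalently, $\Sigma:=D_x+\sum_{y\sim x}v(x,y)$ is at least $v(x,z)+v(z,x)$. We drop the subscript $x$ and consider the possible states of $x$.

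\begin{itemize}
\item If $x$ is latent, the right side of \eqref{local} is 1. In state $-^*$ the left side is at least $d-2\ge1$. In state $+^*$ it equals $-(d-2)+(d-1)=1$.

\item In state $-$ we have $\Sigma=k(5/3-k/d)+j(1-k/d)\ge0$. We need $\Sigma\ge0$, $1$, $4/3$, $2$ when $z$ is in state $-$, $-^*$, $+$, $+^*$ respectively. For fixed $j$, the formula for $\Sigma$ is concave in $k$. It equals $j$ at $k=0$, is at least $4/3+2j/3$ at $k=1$, and equals $2d/3\ge2$ at $k=d$. Since $j\ge1$ if $z$ is latent and $k\ge1$ if $z\in A$, the four bounds follow.

\item In state $+$, let $j_+$ and $j_-\le k$ be the numbers of neighbors in states $+^*$ and $-^*$. Then
$$
\Sigma=\frac{2d}3-k\Big(1-\frac kd\Big)+j_-\Big(\frac kd-\frac13\Big)+j_+\Big(\frac kd+\frac13\Big).
$$
It suffices to show that $\Sigma\ge4/3$, and that $\Sigma\ge2$ if $j_+\ge1$. For $d=3$ we have $\Sigma\ge2$ if $k=0$, and $\Sigma\ge4/3+2j_+/3$ if $k\ge1$. For $d\ge4$ put $\phi=k/d$. The first three terms add up to at least $2d/3-d/4=5d/12$ if $\phi\ge1/3$, and to at least $d(2/3-4\phi/3+2\phi^2)\ge4d/9$ if $\phi<1/3$. In both cases $\Sigma\ge5/3+j_+/3$.
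\end{itemize}

Only finitely many of the terms in \eqref{local} are nonzero as $x$ ranges over $B$. Summing gives $\sum_{x\in B}D_x\ge v(o,x_0)\ge0$.

Now let $x$ be isolated. The sum of $D$ over $x$ and its neighbors is at least $-2d_x/3+4d_x/3\ge2$ if $x$ is active, and at least $-(d_x-2)+d_x=2$ if $x$ is latent. Changing the state of $x$ to $-$ makes these terms 0 and affects no others. Remove the isolated sites one at a time, and apply the previous paragraph to what is left.
\end{proof}

\subsection{Growth in an empty branch}

\begin{lemma}\label{growth}
There are $t_1,c,\gamma>0$, depending only on $M$ and $J$, so that if $B$ is a branch at $o$, $o\in A_0$, and $A_0\cap B=\emptyset$, then $\EE|A_t\cap B|\ge ce^{\gamma t}$ for all $t\ge t_1$.
\end{lemma}

\begin{proof}
Initially $B$ may contain infinitely many sites in state $-^*$, so we cannot use $F$ directly. Say that a site of $B$ has been {\it touched} by time $t$ if it or a neighbor has held opinion $+$ at some time in $[0,t]$. Let $\hat\xi_t$ be $\xi_t$ with all untouched sites of $B$ put in state $-$. The wake-up dots at a site have no effect on any opinion until it is touched, so we may wait until then to reveal them. A site first touched at time $t$ is therefore latent with conditional probability at most $e^{-\lambda t}$. Thus $\hat\xi$ evolves according to $L$, except that when a site flips to opinion $+$ at time $t$, each newly touched neighbor is put in state $-^*$ with probability at most $e^{-\lambda t}$. Each such event changes $F$ by at most $C$, and these flips occur in $B$ at rate at most $M(|A_t\cap B|+1)$. The number of touched sites is bounded by a multiple of a Yule process, so all expectations below are finite.

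Let $t_0\ge2$ and $R_0$ be constants to be chosen, and let $\mathcal E$ be the following event. Every site of $B$ of depth at most $R_0+1$ has a wake-up dot in $[0,1]$. During $[1,t_0]$, the sites of $B$ of depth at most $R_0$ each receive an arrow from their parent, in order of depth, and have no wake-up dots. No other arrow points to $o$, or to a site of $B$ of depth at most $R_0+1$, during $[0,t_0]$. Then $\PP(\mathcal E)$ is bounded below by a positive constant depending on $t_0,R_0,M,J$. For $t\ge t_0$ put
$$
a(t)=\EE\big(|A_t\cap B|\,\big|\,\mathcal E\big),\qquad f(t)=\EE\big(F(\hat\xi_t)\,\big|\,\mathcal E\big),\qquad i(t)=\EE\big(I(\hat\xi_t)\,\big|\,\mathcal E\big).
$$
On $\mathcal E$, the configuration $\hat\xi_{t_0}$ is $+^*$ down to depth $R_0$ and $-$ below, so $f(t_0)\ge2a(t_0)\ge2R_0$.

The constants in the next three displays do not depend on $t_0$ or $R_0$. By \eqref{LF}, Lemma \ref{tree}, and the first paragraph,
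\begin{equation}\label{fprime}
f'(t)\ge2i(t)-Ce^{-\lambda t}a(t)-C\qquad\hbox{for a.e. }t\ge t_0.
\end{equation}
Since each site sends arrows at rate at most $M$,
\begin{equation}\label{slow}
a(t)\le C(a(u)+1)\qquad\hbox{for }t_0\le u\le t\le u+1.
\end{equation}
We claim also that
\begin{equation}\label{iso}
i(t)\ge c\,a(t-1)\qquad\hbox{for }t\ge t_0+1.
\end{equation}

To see this, let $X=A_{t-1}\cap B$. The sites of $X$ have at least $2|X|$ children. If the subtree of such a child meets $X$, assign to the child a point of $X$ of least depth in that subtree. This map is injective, since the parent of the child is the nearest strict ancestor in $X$ of the assigned point. So at least $|X|$ children have subtrees that miss $X$, and these subtrees are disjoint. Take one of them, with top vertex $y_1$ and parent $x\in X$, and fix a descending path $y_1,y_2,y_3$. With probability at least $c$, the following happen in order during $[t-1,t]$, and no other arrow points to $x$ or to the top five levels of the subtree: all sites in these levels receive wake-up dots; $y_1,y_2,y_3$ in turn copy their parents; $y_1$ and $y_2$ wake up, copy a child off the path, and wake up again. This leaves $y_3$ isolated, and \eqref{iso} follows.

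Choose $t_0$ large. Then \eqref{LF} and \eqref{fprime}--\eqref{iso} give
$$
f'(t)\ge c\,a(t)-C\ge\gamma f(t)-C\quad\hbox{for a.e. }t\ge t_0+1,
$$
while \eqref{fprime} and \eqref{slow} give $f(t_0+1)\ge f(t_0)-a(t_0)-C\ge R_0-C$. If $R_0$ is large it follows that $f(t)\ge e^{\gamma(t-t_0-1)}$ for $t\ge t_0+1$. Since $\EE|A_t\cap B|\ge\PP(\mathcal E)f(t)/C$, the proof is complete.
\end{proof}

\subsection{Growth on the random graph}

\begin{lemma}\label{triple}
There are $T,\delta_0>0$ so that, with high probability, $\EE|A_T|\ge3|A_0|$ for all $\lambda\in J$ and all initial states on $G_n$ with $|A_0|\le\delta_0n$.
\end{lemma}

\begin{proof}
Choose $T$ so that the bound in Lemma \ref{growth} is at least 8. Then choose $R_1<R$ with
\begin{equation}\label{radii}
\sum_{i>R_1}\frac{(MT)^i}{i!}\le1,\qquad M^{R_1}\frac{T^{R-R_1}}{(R-R_1)!}\le1,
\end{equation}
and let $\ep=M^{-R-1}/4$. In the random matching, the expected number of sets of $i\le n/M$ vertices that span at least $(1+\ep)i$ edges is at most
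$$
\binom ni2^{Mi}(Mi/n)^{(1+\ep)i}\le\big(C(i/n)^\ep\big)^i .
$$
If $\delta'$ is small, the sum over $1\le i\le\delta'n$ tends to 0. So we may assume that there is no such set of size at most $\delta'n$. Let $\delta_0=\delta'M^{-R-1}$.

Let $X$ be the set of vertices within distance $R$ of $A_0$, so that $|X|\le M^{R+1}|A_0|\le\delta'n$. Join each vertex of $X\setminus A_0$ to one neighbor that is closer to $A_0$. This forest has $|X|-|A_0|$ edges, so $X$ spans at most $|A_0|+\ep|X|\le5|A_0|/4$ other edges, which we call extra. There are at least $3|A_0|$ half-edges at $A_0$. Each one either belongs to an extra edge or leads to a subtree of the forest. Discard it in the first case, and also if its subtree contains an endpoint of an extra edge. Each extra edge accounts for at most two discards. We are left with at least $|A_0|/2$ disjoint subtrees. Each hangs from some $o\in A_0$, misses $A_0$, and is an exact copy of the first $R$ levels of a branch.

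Fix one of them. Delete the edges joining its depth $R$ vertices to $V\setminus X$, and attach infinite trees of sites in state $-$ in their place. In the new graph we have a branch $B$ at $o$ with $\EE|A_T\cap B|\ge8$. A site of $B$ of depth $i$ can be in $A_T$ only if a time-ordered chain of $i$ arrows leads to it from $o$. By \eqref{radii}, depths greater than $R_1$ contribute at most 1 to the mean.

Sites at distance less than $R$ from $o$ have the same neighbors in the two graphs, and we give them the same arrows and dots. The two processes can then differ at time $T$ at a site of depth at most $R_1$ only if a time-ordered chain of $R-R_1$ arrows ends there. Each site receives arrows at rate 1, so by \eqref{radii} the expected number of such sites is at most 1. Hence on $G_n$ each of our subtrees contributes at least 6 to $\EE|A_T|$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{alllam}]
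Discrepancies between two copies of the process spread only along arrows. So changing the initial state at one site changes $\EE|A_t|$ by at most $e^{Mt}$. The martingale $\EE(|A_T|\mid\xi_u,\,u\le t)$ therefore has bounded jumps, which occur at rate at most $(1+\lambda)n$, and \eqref{conc} applies to it. In addition, the sites of $A_0$ independently receive no arrow in $[0,T]$ with probability $e^{-T}$.

Let $\delta_1=e^{-T}\delta_0/2$ and suppose $|A_0|\ge\min(u_0,\delta_1)n$. By these two observations and Lemma \ref{triple}, with probability at least $1-e^{-cn}$ we have $|A_t|\ge e^{-T}|A_0|/2$ for all $t\le T$, and also $|A_T|\ge2|A_0|$ if $|A_0|\le\delta_0n$. In particular
$$
|A_T|\ge\min(2|A_0|,\delta_1n).
$$
Iterate this $e^{cn/2}$ times. After a bounded number of steps the density is at least $\delta_1$ at multiples of $T$, and at least $\delta=e^{-T}\delta_1/2$ in between. The same holds for opinion $-$, which proves the first assertion.

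For the second, let $Z\le2n$ be the number of sites in state $+$ plus twice the number in state $+^*$. It decreases by 1 at rate at least $\min(\lambda,1)|\partial A|/M$ and increases at rate at most $|\partial A|$. Before consensus $|\partial A|\ge1$. So each change of $Z$ takes expected time at most $C$, and is a decrease with conditional probability at least $c$. From any state, consensus is reached within $2n$ changes with probability at least $c^{2n}$. Hence $\EE\tau\le e^{Cn}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\subsection{What we need from the graph}

We use three properties, each of which holds in probability as $n\to\infty$.

\mn
(G1) If $g$ is a bounded function of a ball of fixed radius about the root, then
$$
\frac1n\sum_{x\in V}g(G_n,x)\to E\big[g(\TT,o);|\TT|=\infty\big].
$$
(G2) For each $K\ge0$, $n^{-1}\sum_{x:d_x>K}d_x^2\le\sum_{k>K}k^2p_k+o(1)$.

\mn
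(G3) For each $\ep>0$ there is a $\delta>0$ so that, for large $n$, $|\partial X|\ge\delta n$ whenever $X\subset V$ and $\ep n\le|X|\le|V|/2$.

\medskip
Property (G1) is the local convergence of the giant component (see Section 6 of \cite{BR}, or \cite{vdH}), and (G2) is the law of large numbers. Results like (G3) go back to Luczak and McDiarmid \cite{LM}; see also \cite{DMS}. We derive it from Theorem 2 of Bollob\'as and Riordan \cite{BR}. Let $\rho=P(|\TT|=\infty)$. That theorem gives a $c>0$, depending on $\ep$ and $(p_k)$, with the following property. If $n$ is large and a configuration multigraph has $n_k$ vertices of degree $k$, where $\sum_kk|n_k/n-p_k|<c$, then except with probability $2e^{-cn}$ its largest component has size within $\ep n/2$ of $\rho n$ and all others have size less than $\ep n/2$.

If (G3) fails, then deleting at most $\delta n$ edges leaves no component larger than $(\rho-\ep+o(1))n$. For small $\delta$ there are at most $e^{cn/2}$ choices for the set of deleted half-edges. Given that such a set is matched to itself, the rest is a configuration multigraph, and by (G2) its degrees satisfy the condition above if $\delta$ is small. A union bound proves (G3).

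By passing to subsequences, we may now treat $G_n$ as a deterministic sequence satisfying (G1)--(G3). Constants will depend on the sequence only through $(p_k)$, and $n$ is always taken sufficiently large. Note that $N/n\to E[w_o;|\TT|=\infty]$.

The constants $\alpha$ and $\beta$ are at most $Ed_o^2<\infty$. A supercritical Galton--Watson tree is a.s.\ transient when it is infinite \cite{Lyons}, so with positive probability $o$ has three neighbors with transient subtrees. The walks from two of them can stay in their own subtrees forever, while the walk from $o$ enters the third and stays there. Hence $\alpha,\beta>0$.

Errors caused by an exceptional set $X\subset V$ will be measured by
$$
\Delta(X)=\sum_{x\in X}d_x^2+\sum_{x\in X}\sum_{y\sim x}d_y .
$$
The double sum is at most $K\sum_{x\in X}d_x+\sum_{y:d_y>K}d_y^2$, and $\sum_{x\in X}d_x^2\le K_1^2|X|+\sum_{x:d_x>K_1}d_x^2$. Choosing first $K$ and then $K_1$, we see that for each $\ep>0$ there is a $C_\ep$ with
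\begin{equation}\label{UI}
\Delta(X)\le\ep n+C_\ep|X|\qquad\hbox{for all }X\subset V.
\end{equation}

\subsection{Results for the voter model}

Let $q_t(x,y)$ be the transition probability of the walk on $G_n$ that jumps from $x$ to each neighbor at rate $1/w_x$. It is reversible with respect to $w$, so
\begin{equation}\label{colsum}
\sum_xq_t(x,z)\le\sum_xw_xq_t(x,z)=w_z .
\end{equation}

\begin{lemma}\label{mix}
For each $\ep>0$ there is a $T$ so that $\sum_xw_x|q_ts(x)-m(s)|\le\ep n$ for all $t\ge T$ and all $s\in\{-1,1\}^V$.
\end{lemma}

\begin{proof}
Let $g=q_ts$. By the spectral theorem, the sum of $(g(x)-g(y))^2$ over edges is at most $N\sup_{\mu\ge0}\mu e^{-2\mu t}\le N/t$. So the sum of $|g(x)-g(y)|$ over edges is at most $Cn/\sqrt t$. Let $g_0$ be a median of the values of $g$, and take $\eta>0$ and the corresponding $\delta$ from (G3). Each level set $X=\{g>u\}$ with $u>g_0$, or $X=\{g<u\}$ with $u<g_0$, has $|X|\le\eta n+|\partial X|/\delta$. Integrating over $u\in[-1,1]$,
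$$
\sum_x|g(x)-g_0|\le2\eta n+\frac{Cn}{\delta\sqrt t}.
$$
By (G2), $\sum_xw_x|g(x)-g_0|\le\ep n/2$ if $\eta$ is small and $t$ is large. Since $m(s)$ is the $w$-weighted mean of $g$, the result follows.
\end{proof}

Let $L_0$ and $P_t$ be the generator and semigroup of the ordinary voter model, with flip rates $k_x/w_x$. The drift and the variance of $Nm$ are governed by
\begin{align*}
H_1(s)&=-2\sum_x\frac{s_xk_x(d_x-k_x)}{w_x}=-\sum_x\frac1{w_x}\sum_{\{y,z\}}(s_x-s_xs_ys_z),\\
H_2(s)&=2\sum_xw_xk_x=\sum_xw_x\sum_{y\sim x}(1-s_xs_y),
\end{align*}
where $\{y,z\}$ runs over pairs of distinct neighbors of $x$. Put
$$
h_1(m)=-\beta m(1-m^2),\qquad h_2(m)=\alpha(1-m^2).
$$

\begin{lemma}\label{corr}
For each $\ep>0$ there are a constant $C$ and functions $\Psi_1,\Psi_2$ on $\{-1,1\}^V$ such that $|\Psi_i|\le Cn$, changing $s_z$ changes $\Psi_i$ by at most $Cw_z$, and
$$
|H_i(s)+L_0\Psi_i(s)-nh_i(m(s))|\le\ep n\qquad\hbox{for all }s.
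$$
\end{lemma}

\begin{proof}
Call $x$ good if it and its neighbors all have degree at most $K$. Let $H_i^K$ be the part of $H_i$ that comes from good $x$. Define $h_i^K$ by restricting the expectations for $\alpha$ and $\beta$ in \eqref{consts} to the event that $o$ is good. At most $Cn/K$ vertices are not good, so by \eqref{UI} we can fix $K$ with $|H_i-H_i^K|\le\ep n/3$ and $|h_i-h_i^K|\le\ep/3$. Let
$$
\Psi_i=\int_0^TP_tH_i^K\,dt,\qquad\hbox{so that}\qquad H_i^K+L_0\Psi_i=P_TH_i^K .
$$
By duality, $P_t$ applied to a monomial $\prod_is_{x_i}$ is $E\prod_is(X_t^{x_i})$, where the $X^{x_i}$ are coalescing random walks. Changing $s_z$ changes this by at most $2\sum_iq_t(x_i,z)$. Each vertex appears in a bounded number of the monomials of $H_i^K$, and these have bounded coefficients. With \eqref{colsum}, this gives the first two bounds for any fixed $T$.

It remains to choose $T$ so that $|P_TH_i^K-nh_i^K(m)|\le\ep n/3$. Write $T=u+t$ and $g=q_ts$. Let $p_u(x|y|z)$ be the probability that the three walks on $G_n$ have not met by time $u$. If two have met by then, their factors cancel, and the conditional mean of the product at time $T$ is $g$ evaluated at the position of the third. If not, we couple them after time $u$ with independent walks until the first meeting. Replacing each value of $g$ by $m$, we obtain
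\begin{align*}
&\big|P_T(s_x-s_xs_ys_z)-p_u(x|y|z)(m-m^3)\big|\\
&\qquad\le2\sum_{v\in\{x,y,z\}}E|g(X_u^v)-m|+2\big(p_u(x|y|z)-p_{u+t}(x|y|z)\big).
\end{align*}
By \eqref{colsum}, $\sum_vE|g(X_u^v)-m|\le\sum_vw_v|g(v)-m|$. So by Lemma \ref{mix} we can fix $t$ such that the first error term, summed over the triples in $H_1^K$, is at most $\ep n/9$ for every $u$.

Also by \eqref{colsum}, the expected number of jumps of a walk by time $u$, summed over starting points, is at most $u\sum_zd_z$. So the probability that one of the three walks leaves the ball of radius $R$ about $x$ by time $u$, summed over the triples, is at most $Cun/R$. By (G1) the corresponding bound holds on $\TT$. We may therefore approximate $p_u$ by local functions and use (G1) to conclude that, for each fixed $u$,
$$
\frac1n\sum_{x\text{ good}}\sum_{\{y,z\}}\frac{p_u(x|y|z)}{w_x}\to
E\Big[\sum_{\{y,z\}}\frac{p_u(o|y|z)}{w_o};\ o\hbox{ good},\ |\TT|=\infty\Big].
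$$
As $u\to\infty$ the right side decreases to the truncated value of $\beta$, since $p(o|y|z)=0$ on finite trees. Taking $u$ large makes the second error term small and identifies the main term. This proves the case $i=1$. For $i=2$ the same argument with two walks compares $P_T(1-s_xs_y)$ with $p_u(x|y)(1-m^2)$.
\end{proof}

\subsection{Exponential test functions}

Put $\nu=N/\lambda$ and
$$
\HH(m,\theta)=\theta h_1(m)+\theta^2h_2(m)=(1-m^2)(\alpha\theta^2-\beta\theta m).
$$
The estimates in the next lemma hold at every configuration.

\begin{lemma}\label{ham}
Given $\Theta,\ep>0$ there is a $\Lambda$ so that for $\lambda\ge\Lambda$ and $|\theta|\le\Theta$ there are positive functions $f_\theta^\pm$, continuous in $\theta$, with $|\log f_\theta^\pm-\nu\theta m|\le\ep\nu$ and
$$
\frac{Lf_\theta^+}{f_\theta^+}\le\frac n{\lambda^2}\big(\HH(m,\theta)+\ep\big),\qquad
\frac{Lf_\theta^-}{f_\theta^-}\ge\frac n{\lambda^2}\big(\HH(m,\theta)-\ep\big).
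$$
\end{lemma}

\begin{proof}
Take $\Psi_1,\Psi_2$ from Lemma \ref{corr} with accuracy $\ep/(4\Theta+4\Theta^2)$, and let
$$
\Phi=\theta Nm+\frac1\lambda\big(2\theta Y+\theta\Psi_1+\theta^2\Psi_2\big).
$$
Call $x$ a {\it hub} if $d_x>\lambda$. Flips at hubs are too large to exponentiate. So let $\tilde\xi$, with opinions $\tilde s$, be $\xi$ with every hub put in state $+$, and let $\tilde\Phi(\xi)=\Phi(\tilde\xi)$. Writing $|\ell|$ for the number of latent sites, define
$$
f_\theta^\pm=\exp\big(\tilde\Phi/\lambda\pm C_1|\ell|/\lambda^3\big),
$$
where $C_1\ge1$ will be chosen below and $\lambda\ge C_1$. The constants implicit in $O(\cdot)$ do not depend on $C_1$. Since the degrees of the hubs sum to $O(n/\lambda)$, we have $m(\tilde s)-m(s)=O(1/\lambda)$ and $\log f_\theta^\pm=\nu\theta m+O(n/\lambda^2)$. This gives the first assertion.

Let $X$ be the set of sites that are latent or hubs, and let $\psi(u)=e^u-1-u$. For $f=f_\theta^\pm$,
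\begin{equation}\label{split}
\frac{Lf}f=L\log f+\sum_{\rm transitions}(\hbox{rate})\cdot\psi(\hbox{jump of }\log f).
\end{equation}

\mn
{\it The linear term.} By \eqref{LW} and \eqref{LY}, $\lambda L\Phi=2\theta Q+\theta L\Psi_1+\theta^2L\Psi_2$. The differences $2Q-H_1$ and $L\Psi_i-L_0\Psi_i$ come only from latent sites and their neighbors, and at $\tilde\xi$ they are $O(\Delta(X))$.

Next we compare $L\tilde\Phi(\xi)$ with $L\Phi(\tilde\xi)$. The wake-up terms agree. A flip at $x$ changes $\Phi$ by $-2\theta w_xs_x+O(d_x/\lambda)$. Flips at a hub $x$ appear only in $L\Phi(\tilde\xi)$, where they contribute $O(d_x+d_x^2/\lambda)=O(d_x^2/\lambda)$. At any other $x$ the jump is $O(w_x)$, and the two rates differ by at most $1/w_x$ times the number of adjacent hubs. These terms add up to $O(\sum_{\rm hubs}d_x)=O(\Delta(X)/\lambda)$. Finally $L|\ell|=-\lambda|\ell|+O(n)$. Altogether,
$$
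\lambda^2L\log f=\theta(H_1+L_0\Psi_1)(\tilde s)+\theta^2L_0\Psi_2(\tilde s)\mp C_1|\ell|+O\big(\Delta(X)+C_1n/\lambda\big).
$$

\mn
{\it The remainder.} A flip at a site $x$ that is not a hub changes $\log f$ by
$$
\lambda^{-1}\big(-2\theta w_xs_x+O(d_x/\lambda)\big)=O(w_x/\lambda)=O(1).
$$
For this transition $\lambda^2\psi=2\theta^2w_x^2+O(w_x^2d_x/\lambda)$. Multiplying by the rate $k_x/w_x$ and summing over $x\notin X$ gives
$$
\theta^2H_2(\tilde s)+O\Big(\Delta(X)+\sum_{x:d_x\le\lambda}d_x^3/\lambda\Big).
$$
A wake-up at $x$ changes $\log f$ by $O(\min(d_x,\lambda)/\lambda^2)$, and a flip at a hub changes it by at most $\lambda^{-2}$. These transitions contribute $O(n/\lambda)$ to $\lambda^2$ times the sum in \eqref{split}.

\medskip
Adding the two parts and using Lemma \ref{corr},
$$
\Big|\lambda^2\frac{Lf_\theta^\pm}{f_\theta^\pm}-n\HH(m,\theta)\pm C_1|\ell|\Big|
\le\frac{\ep n}4+C\Delta(X)+C\Big(\frac{C_1n}\lambda+\sum_{x:d_x\le\lambda}\frac{d_x^3}\lambda\Big).
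$$
Use \eqref{UI} to choose $C_1$ with $C\Delta(X)\le\ep n/4+C_1|X|$, and note that $|X|\le|\ell|+O(n/\lambda^2)$. The last sum is at most $\lambda^{-1/2}\sum_xd_x^2+\sum_{x:d_x>\sqrt\lambda}d_x^2$. So by (G2), if $\Lambda$ is large the right side is at most $\ep n+C_1|\ell|$. This gives both inequalities.
\end{proof}

We now mix over $\theta$ to make the exponent quadratic in $m$.

\begin{lemma}\label{lyap}
Let $0<a<r<1$, $0<b_+<\beta/\alpha<b_-$, and $\eta>0$. There are $\Lambda,c,C$ so that for $\Lambda\le\lambda\le n/\Lambda$ there are positive functions $g^\pm$ with
$$
\big|\nu^{-1}\log g^+-b_+m^2/2\big|\le\eta,\qquad \big|\nu^{-1}\log g^--b_-m^2/2\big|\le\eta+b_-a^2/2,
$$
such that $Lg^+\le Cn\lambda^{-2}g^+$ everywhere, and
$$
Lg^+\le-cn\lambda^{-2}g^+\ \hbox{ if }a\le|m|\le r,\qquad Lg^-\ge cn\lambda^{-2}g^-\ \hbox{ if }|m|\le r.
$$
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Let $\II_+=[-1,1]$ and $\II_-=\{v:a\le|v|\le1\}$. Fix a sign, drop it from the notation, and define
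$$
g=\int_{\II}e^{-\nu bv^2/2}f_{bv}\,dv .
$$
The integrand is within a factor $e^{\ep\nu}$ of $\exp\{\nu b(m^2-(v-m)^2)/2\}$. Let $D$ be the distance from $m$ to $\II$, so $D=0$ for $\II_+$ and $D\le a$ for $\II_-$. We have $(v-m)^2\le D^2+\eta^2/2$ on a subinterval of $\II$ whose length depends only on $a$ and $\eta$, while $(v-m)^2\ge D^2+\eta^2$ if $|v-m|>D+\eta$. Take $\ep\le\eta$ small, and then $\Lambda$ large, so that $\nu$ is large. Then $\nu^{-1}\log g$ is within $\eta$ of $b(m^2-D^2)/2$, and all but a fraction $\eta$ of the integral comes from $v$ with $|v-m|\le D+\eta$.

The ratio $Lg/g$ is the average of $Lf_{bv}/f_{bv}$, weighted by the integrand. Since $\HH$ is bounded and uniformly continuous on the relevant range, the claims for $g^+$ follow from Lemma \ref{ham} and
$$
\HH(m,b_+m)=-b_+(\beta-\alpha b_+)m^2(1-m^2).
$$
For $g^-$, note that if $v\in\II_-$ and $|v-m|\le D+\eta$, then $|v|\ge a$ and $|m|\le|v|+\eta$. So for $|m|\le r$,
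$$
\HH(m,b_-v)\ge(1-r^2)\,b_-a\,\big((\alpha b_--\beta)a-\beta\eta\big),
$$
which stays bounded away from 0 as $\eta\to0$.
\end{proof}

\subsection{Exit times}

\begin{lemma}\label{exit}
Theorem \ref{sharp} holds with $2U_t-1$ replaced by $m_t=m(\xi_t)$ in its two conclusions.
\end{lemma}

\begin{proof}
Let $\tau_r=\inf\{t:|m_t|\ge r\}$. We may assume $\ep<\kappa r^2$. Recall that $\nu\beta/(2\alpha)=(\kappa+o(1))n/\lambda$.

\mn
(i) The assumption on $U_0$ implies $|m_0|\le r_0$ for a constant $r_0<1$. Fix $r'$ with $\max(r,r_0)<r'<1$ and $a<r$, and apply Lemma \ref{lyap} with $r'$ in place of $r$. Let $\sigma$ be the first time that $|m_t|\le a$ or $|m_t|\ge r'$. The process $e^{cnt/\lambda^2}g^+(\xi_t)$, stopped at $\sigma$, is a supermartingale. Hence
$$
\PP(\sigma>T_0\lambda)\le e^{-cT_0n/\lambda+\nu(b_+/2+2\eta)},\qquad
\PP(|m_\sigma|\ge r')\le e^{-\nu(b_+(r'^2-r_0^2)/2-2\eta)}.
$$
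For small $\eta$ and large $T_0$, both are exponentially small in $n/\lambda$. By the strong Markov property it remains to consider a start with $|m_0|\le a$. Before $\tau_r$, $Lg^+$ can be positive only when $|m|\le a$. So Dynkin's formula at time $\lambda t\wedge\tau_r$ gives
$$
\PP(\tau_r\le\lambda t)\le\Big(1+\frac{Cnt}\lambda\Big)e^{-\nu(b_+(r^2-a^2)/2-2\eta)}.
$$
Take $t=e^{(\kappa r^2-\ep)n/\lambda}$. If $b_+$ is close to $\beta/\alpha$, $a$ and $\eta$ are small, and $\Lambda$ is large, the bound is at most $e^{-\ep n/(2\lambda)}$.

\mn
(ii) Suppose $|m_0|<r$. By (G2) the jumps of $m$ are $o(1)$. Dynkin's formula for $g^-$ gives
$$
\frac{cn}{\lambda^2}\,e^{-\nu(\eta+b_-a^2/2)}\,\EE(\tau_r\wedge t)\le\EE g^-(\xi_{\tau_r\wedge t})\le e^{\nu(b_-r^2/2+\eta+b_-a^2/2+o(1))}.
$$
Let $t\to\infty$. If $b_-$ is close to $\beta/\alpha$, $a$ and $\eta$ are small, and $\Lambda$ is large, we get $\EE\tau_r\le\lambda e^{(\kappa r^2+\ep)n/\lambda}$.
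\end{proof}

\subsection{Removing the weights}

In the edge version $m_t=2U_t-1$, and the proof is finished. The site version needs one more estimate.

\begin{lemma}\label{unw}
Consider the site version. For each $\eta>0$ there are $T,\Lambda,c$ so that for all $\lambda\ge\Lambda$ and all initial states,
$$
\PP\Big(\sup_{T\le t\le T+1}|2U_t-1-m_0|>\eta\Big)\le e^{-cn}.
$$
\end{lemma}

\begin{proof}
Let $\ep$ be a small multiple of $\eta$, and take $T$ from Lemma \ref{mix}. In a time interval of length $\ep$, at most $2\ep n$ sites receive an arrow, except with probability $e^{-cn}$. So it suffices to treat a fixed $t\in[T,T+1]$.

Let $\mu_u(z)=\sum_xq_{t-u}(x,z)$. By \eqref{colsum} and the forward equation, $0\le\mu_u(z)\le d_z$ and $|\partial_u\mu_u(z)|\le d_z$. Let $Z_u=\sum_z\mu_u(z)s_z(u)$. Then $Z_t=|V|(2U_t-1)$, and $Z_0$ is within $\ep n$ of $|V|m_0$. For the ordinary voter model $Z$ would be a martingale. Hence, if $\mathcal M_z$ is the martingale part of $s_z$,
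$$
Z_t-Z_0=\sum_z\int_0^t\mu_u(z)\,d\mathcal M_z(u)+2\sum_z\int_0^t\mu_u(z)\,\ell_zs_z\frac{k_z}{d_z}\,du .
$$
Integrating $\int\mu_u(z)\,ds_z(u)$ by parts shows that both terms with index $z$ are surely at most $C(T+1)d_z$ in size. By (G2) we can fix $K$ so that the sites with $d_z>K$ contribute at most $\ep n$. By \eqref{conc}, the rest of the first sum is at most $\ep n$, except with probability $2e^{-cn}$.

The rest of the second sum is at most $2K\sum_z\zeta_z$, where $\zeta_z$ is the amount of time in $[0,T+1]$ during which $z$ has had no wake-up dot since its last incoming arrow (or since time 0). The $\zeta_z$ are independent, bounded by $T+1$, and have mean at most $(T+2)/\lambda$. For large $\Lambda$, Hoeffding's inequality bounds this contribution by $\ep n$, except with probability $e^{-cn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for the site version]
Take $\eta$ small compared with $\ep$, $r$, and $1-r$. For (i), use Lemma \ref{exit} with $r-\eta$ and $\ep/2$, and apply Lemma \ref{unw} at each integer time up to $\lambda e^{\kappa n/\lambda}\le ne^{\kappa n/\Lambda}$. The constant $c$ in Lemma \ref{unw} does not change when $\Lambda$ is increased, so for large $\Lambda$ all of these applications succeed except with probability $e^{-cn/2}$. This gives (i), with $T_0$ increased by 1.

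For (ii), wait until $|m_t|\ge r+\eta$, and then for a further time $T$. At that moment $|2U-1|\ge r$ with probability at least $1/2$. Repeating until success, the mean time needed is at most $2(T+\max_\xi\EE_\xi\tau_{r+\eta})$, and Lemma \ref{exit} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{cons}}

Since $\HH$ vanishes at $m=\pm1$, the final approach to consensus needs a separate argument. Under the hypotheses of the theorem we have $d_x\le Kw_x$, with $K=1$ in the site version and $K=M$ in the edge version. Gkantsidis, Mihail, and Saberi \cite{GMS} (see also Theorem 6.3.2 of \cite{RGD}) showed that a configuration model with minimum degree at least 3 and $O(n)$ edges has conductance bounded below with high probability. That is, for all $A\subset V$,
\begin{equation}\label{cond}
|\partial A|\ge c\min\Big(\sum_{x\in A}d_x,\sum_{x\notin A}d_x\Big)\ge c\min(W,N-W).
\end{equation}

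\begin{lemma}\label{end}
There are $\lambda_0,c,C$ with the following property. Let $\lambda\ge\lambda_0$, $1/N\le u\le1/2$, and $W_0\le uN$. Let $\sigma$ be the first time that $W=0$ or $W\ge3uN/2$. Then
$$
\EE\sigma\le Cne^{Cun/\lambda}\qquad\hbox{and}\qquad\PP(W_\sigma=0)\ge ce^{-Cun/\lambda}.
$$
\end{lemma}

\begin{proof}
Let $B_0$ and $B_1$ be the sums of $k_x$ over active and latent sites respectively, so that $B_0+B_1=2|\partial A|$. Let $Y_+$ be the sum of $k_x$ over sites in state $+^*$, and put $Z=W+2Y_+/\lambda$. A flip at $x$ changes $Y_+$ by at most $2d_x$. So if $\lambda\ge8K$, then $W\le Z\le5W/4$, and a flip at $x$ changes $Z$ by at least $w_x/2$ in absolute value. By \eqref{LW}, $LW=2Y_+-B_1$, while wake-ups contribute $-2Y_+$ to $LZ$. Therefore
$$
LZ\le-B_1+4KB_0/\lambda .
$$
For $0<\theta\le\lambda$ define
$$
\phi(z)=\int_0^z\frac{e^{-\theta y/\lambda}}{\sqrt{1+y}}\,dy,\qquad\hbox{so that}\qquad
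-\phi''(z)=\phi'(z)\Big(\frac\theta\lambda+\frac1{2(1+z)}\Big).
$$
On an interval of length $1/2$, $\phi''$ varies by at most a universal factor. With concavity this gives
$$
\phi(z+y)-\phi(z)-y\phi'(z)\le-c|y|\,|\phi''(z)|\qquad\hbox{if }|y|\ge1/2\hbox{ and }z,z+y\ge0.
$$
Use this for flips, and concavity alone for wake-ups. For a universal $c_0>0$ we get
$$
L\phi(Z)\le\phi'(Z)\Big[-B_1+\frac{4KB_0}\lambda-c_0B_0\Big(\frac\theta\lambda+\frac1{1+Z}\Big)\Big].
$$
Take $\theta=4K/c_0$ and $\lambda_0=\max(\theta,8K)$. Before time $\sigma$ we have $1\le W\le3N/4$ and $Z\le2uN$, so by \eqref{cond}
$$
L\phi(Z)\le-c\,\phi'(Z)\frac{|\partial A|}{1+Z}\le-c\,\phi'(2uN)\le-cN^{-1/2}e^{-2\theta uN/\lambda}.
$$
Since $0\le\phi(Z_0)\le C\sqrt N$, the bound on $\EE\sigma$ follows. Optional stopping gives
$$
\PP(W_\sigma=0)\ge1-\frac{\phi(5uN/4)}{\phi(3uN/2)}\ge\frac{(uN/4)\,\phi'(3uN/2)}{2\sqrt{1+3uN/2}}\ge\frac1{20}e^{-2\theta uN/\lambda}.\qedhere
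$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
By symmetry Lemma \ref{end} applies to either opinion, so with $u=1/2$ it applies to every state. Repeating until consensus is reached proves (i).

For (ii), the lower bound follows from Theorem \ref{sharp}(i) with $r$ close to 1. For the upper bound fix a small $u>0$. A trial consists of waiting until $|m|\ge1-2u$, when one opinion has weight at most $uN$, and then running until the time $\sigma$ of Lemma \ref{end} for that opinion. By Lemmas \ref{exit} and \ref{end},
$$
\EE\tau\le Ce^{Cun/\lambda_n}\Big(\lambda_ne^{(\kappa+\ep)n/\lambda_n}+ne^{Cun/\lambda_n}\Big),
$$
where $C$ does not depend on $u$. Since $n/\lambda_n\to\infty$, we have $n=\lambda_ne^{o(n/\lambda_n)}$. As $u$ and $\ep$ are arbitrary, Markov's inequality finishes the proof.
\end{proof}

\end{document}
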